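\documentclass[10pt,twoside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\wn}{\widetilde\nabla}
\theoremstyle{definition}
\newtheorem{cond}{\textsc{Condition}}[section]
\theoremstyle{remark}
\newtheorem{rem}{\textsf{Remark}}
\theoremstyle{plain}
\newtheorem{theo}{\textsc{Theorem}}
\newtheorem{lem}{\textsf{Lemma}}[section]
\newtheorem{prop}{\textsc{Proposition}}[section]
\newtheorem{ass}{\textsf{Assumption}}[section]

\title{A Kalman condition for the internal controllability of parabolic systems with variable couplings of zero and first order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $n$ parabolic equations in dimension $N\geqslant2$, coupled by real analytic terms of zero and first order and driven by $m$ internal controls, for arbitrary $n$ and $m$. The coefficients depend on space, and also on time if the diffusion coefficients are equal. We introduce an explicit rank condition and prove that it characterizes controllability on almost every smooth domain. If it holds, then on almost every domain the system is null controllable in any time from any open set. If it fails, the system is approximately controllable on no domain. Exceptional domains exist. For $n-1$ controls, we also prove null controllability from any open set on every smooth domain, provided that one first order coupling field of the uncontrolled equation, acting on a controlled component, is not everywhere tangent to the boundary.
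\end{abstract}

\section{Introduction}
\subsection{Presentation of the problem and main results}

Let $U\subset\R^N$ be a connected open set and $I$ an open interval containing $[0,T]$, where $T>0$. Let $\Omega\subset\subset U$ be a domain of class $\mc C^\infty$, with outward normal $\nu$, and let $\omega\subset\Omega$ be open and nonempty. We write $Q_T:=(0,T)\times\Omega$, $q_T:=(0,T)\times\omega$, $\Sigma_T:=(0,T)\times\partial\Omega$, and we study
\begin{equation}\label{syst}
\left\{\begin{array}{ll}
\partial_ty=D\Delta y+\sum_{j=1}^NG_j\partial_jy+Ay+\mathbf 1_\omega Bu&\mbox{in }Q_T,\\[2pt]
y=0&\mbox{on }\Sigma_T,\\[2pt]
y(0,\cdot)=y^0&\mbox{in }\Omega,
\end{array}\right.
\end{equation}
with $y^0\in L^2(\Omega)^n$ and $u\in L^2(Q_T)^m$. The $n\times n$ matrices $D=\operatorname{diag}(d_1,\dots,d_n)$, $G_j$, $A$ and the $n\times m$ matrix $B$ are real analytic on $I\times U$, and $d_i>0$. System \eqref{syst} is \emph{null controllable} at time $T$ if every $y^0$ can be steered to $y(T)=0$. It is \emph{approximately controllable} if, for every $y^0$, the reachable states $y(T)$ are dense in $L^2(\Omega)^n$.

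Extending Kalman's rank condition to space-dependent couplings is a long-standing problem, see the survey \cite{survey}. Already for $n=2$ and $m=1$, Duprez and Lissy \cite{DL18} showed that a coupling which is active in $\omega$ need not give controllability, and they asked for a necessary and sufficient condition on the coefficients. We give such a condition for analytic coefficients, any $n$ and $m$, and almost every $\Omega$. Theorems \ref{th1} and \ref{th2} are proved in the following setting.

\begin{ass}\label{ass}
One of the following holds:
\begin{itemize}
\item[\rm(A)] the matrices $D$, $G_j$, $A$, $B$ do not depend on $t$;
\item[\rm(S)] $D=d\,\mathrm{Id}$ for a scalar function $d$.
\end{itemize}
\end{ass}

Set $H_j:=\frac12D^{-1}G_j$, $V:=D^{-1}A-\sum_j(\partial_jH_j+H_j^2)$ and
\[
\nabla_j:=\partial_j+H_j\quad(1\leqslant j\leqslant N),\qquad \nabla_0:=V-D^{-1}\partial_t .
\]
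The equation in \eqref{syst} becomes $\mc Ly=-\mathbf 1_\omega D^{-1}Bu$, with $\mc L:=\sum_{j=1}^N\nabla_j^2+\nabla_0$. For $\lambda\in\C$, let $\mc K_\lambda(t,x)\subset\C^n$ be spanned by the columns, evaluated at $(t,x)$, of the matrices
\begin{equation}\label{words}
e^{-\lambda t}\,\nabla_{i_1}\cdots\nabla_{i_k}\big(e^{\lambda t}D^{-1}B\big),\qquad k\geqslant0,\quad i_1,\dots,i_k\in\{0,\dots,N\}.
\end{equation}

\begin{cond}\label{K}
There are $\lambda\in\C$ and $(t,x)\in I\times U$ such that $\dim\mc K_\lambda(t,x)=n$.
\end{cond}

By Lemma \ref{rank} below, this can be tested at any given point $(t,x)$, and in case (S) one may take $\lambda=0$.

We understand ``almost every'' in the sense of prevalence \cite{HSY}. A Borel subset of a separable Fr\'echet space is \emph{shy} if some compactly supported probability measure vanishes on all its translates. Subsets of such sets are also called shy. Shy sets have empty interior and are stable under countable unions. In finite dimension they are the Lebesgue null sets. Given a smooth domain $\Omega_0\subset\subset U$, fix $\varepsilon_0>0$ such that $\partial\Omega_0$ has a tubular neighbourhood of half-width $3\varepsilon_0$ which is relatively compact in $U$. For
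\[
\rho\in\mc O:=\{\rho\in\mc C^\infty(\partial\Omega_0):\|\rho\|_\infty<\varepsilon_0\},
\]
let $\Omega_\rho$ be the domain with boundary $\{x-\rho(x)\nu(x):x\in\partial\Omega_0\}$. A property holds for \emph{almost every smooth domain} if, for every $\Omega_0$, the set of $\rho\in\mc O$ such that it fails on $\Omega_\rho$ is shy.

\begin{theo}\label{th1}
Let $N\geqslant2$, and let Assumption \ref{ass} and Condition \ref{K} hold. Then, for almost every smooth domain $\Omega\subset\subset U$, System \eqref{syst} is null and approximately controllable for every $T>0$ in $I$ and every nonempty open set $\omega\subset\Omega$.
\end{theo}

The converse holds on all domains.

\begin{theo}\label{th2}
Let $N\geqslant1$. Suppose that Assumption \ref{ass} holds and that Condition \ref{K} fails. Then, for every smooth domain $\Omega\subset\subset U$ and every $T>0$ in $I$, System \eqref{syst} is neither approximately nor null controllable, even if $\omega=\Omega$.
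\end{theo}

\begin{rem}
Consider $\partial_ty=\Delta y+A(x)y+\mathbf 1_\omega Bu$ with $B$ constant. The proof of Lemma \ref{rank} shows that $\mc K_0$ is then a fixed subspace. It is the smallest one that contains the range of $B$ and is stable under all the matrices $A(x)$. So Condition \ref{K} reads
\[
\operatorname{rank}\big[A(x^1)\cdots A(x^k)B\ :\ 0\leqslant k\leqslant n-1,\ x^1,\dots,x^k\in U\big]=n .
\]
If instead $A$ and $B$ depend only on $t$, it is the Silverman--Meadows condition.
\end{rem}

\begin{rem}\label{disc}
Theorem \ref{th1} does not hold on every domain. Take $N=n=2$, $D=\mathrm{Id}$, a control on the first equation, and the single coupling term $(x_1\partial_2-x_2\partial_1)y_1$ in the second one. Condition \ref{K} holds. On a disc centred at $0$, however, the radial part of $y_2$ does not depend on the control.
\end{rem}

For $n-1$ controls, which is the situation of \cite{DL18}, we can give an explicit condition on the domain. Let $g_{ki}:=((G_j)_{ki})_{1\leqslant j\leqslant N}$, so that the $k$-th equation contains the term $g_{ki}\cdot\nabla y_i$. Assumption \ref{ass} is not needed here.

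\begin{theo}\label{th3}
Let $N\geqslant1$, let $B=(e_1|\cdots|e_{n-1})$ and let $\Omega\subset\subset U$ be any smooth domain. If $g_{ni}\cdot\nu\not\equiv0$ on $\Sigma_T$ for some $i<n$, then System \eqref{syst} is null controllable at time $T$ for every nonempty open set $\omega\subset\Omega$.
\end{theo}

\begin{rem}
The condition on $g_{ni}\cdot\nu$ cannot be removed, by Remark \ref{disc}. Analyticity cannot be replaced by $\mc C^\infty$ regularity, by \cite[Theorem 3]{DL18}. We do not describe the exceptional domains of Theorem \ref{th1}, and we do not treat anisotropic diffusion. Time-dependent systems with unequal diffusion coefficients are covered only by Theorem \ref{th3}.
\end{rem}

\subsection{State of the art}

Rank conditions for general $n$ and $m$ are known when the couplings have order zero and do not depend on $x$. Ammar Khodja, Benabdallah, Dupaix and Gonz\'alez-Burgos treated constant matrices with a diagonal diffusion in \cite{AK1}, and time-dependent matrices with a scalar diffusion in \cite{AK2}. These two settings correspond to (A) and (S). Non-diagonalizable diffusion matrices are covered in \cite{LZ19}, and a sufficient condition for time-dependent ones was recently given in \cite{ALL}. These results hold on every domain. They use that the coupling matrices commute with the scalar elliptic operator, and this fails for \eqref{syst}.

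For couplings that depend on $x$ or have order one, the literature concerns particular structures. Cascade systems are treated in \cite{GT}, and constant first order couplings in \cite{DL16,SGM}. Systems of two or three equations with variable coefficients are controlled in \cite{BCGT} when $\omega$ touches a suitable part of $\partial\Omega$. Duprez \cite{Du} conjectured that two equations are null controllable whenever the coupling is active in $\omega$. Counterexamples were given in \cite{DL18} and \cite{Dup}, and \cite{DL18} also contains a sufficient condition based on algebraic solvability.

Compared with these works, the present paper adds the following.
\begin{itemize}
\item Theorems \ref{th1} and \ref{th2} give a necessary and sufficient condition for space-dependent couplings of order zero and one. The coupling pattern, the number of controls and $\omega$ are arbitrary.
\item Theorem \ref{th3} proves the conjecture of \cite{Du} for System \eqref{syst}, unless the coupling field is tangent to the whole boundary. For analytic coefficients, it removes the geometric restriction on $\omega$ made in \cite{BCGT} for two equations.
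\end{itemize}

Several of our tools come from elsewhere. Generic domains were used for approximate controllability by Lions and Zuazua \cite{LZ96}. Rapidly oscillating boundary perturbations are a method of Henry \cite{He}. The principle that overdetermined problems force the boundary to be regular is classical \cite{KN}. Analytic propagation of smallness has been applied to parabolic control for instance in \cite{EMZ}. We also use the Carleman estimate of \cite{FI}, the continuation of solutions of elliptic equations by a wave equation in an imaginary direction (see \cite{Ga}), and a decoupling inequality as in \cite{CTV}.

\section{Reduction to a local property of the boundary}\label{sec2}

Set $\wn_j:=\partial_j-H_j^T$ for $j\geqslant1$, $\wn_0\varphi:=V^T\varphi+\partial_t(D^{-1}\varphi)$ and $c_0:=B^TD^{-1}$. The adjoint system is
\begin{equation}\label{adj}
\mc L^*\varphi:=\sum_{j=1}^N\wn_j^2\varphi+\wn_0\varphi=0\ \mbox{ in }Q_T,\qquad\varphi=0\ \mbox{ on }\Sigma_T .
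\end{equation}
We have $\frac d{dt}\int_\Omega D^{-1}y\cdot\varphi=\int_\omega u\cdot c_0\varphi$. Hence null controllability is equivalent to
\begin{equation}\label{obs}
\|\varphi(0)\|_{L^2(\Omega)}\leqslant C\|c_0\varphi\|_{L^2(q_T)}
\end{equation}
for all solutions with $\varphi(T)\in\mc C_c^\infty(\Omega)^n$. These solutions are smooth on $\overline{Q_T}$. Since the coefficients are analytic in $t$, solutions extend holomorphically in $t$, with values in $H^2\cap H^1_0$, to the intersection of a complex neighbourhood of $[0,T]$ with a sector $|\arg(T-t)|<c$ (see \cite{KT}). In particular $\varphi(0)=0$ implies $\varphi=0$, so null controllability implies approximate controllability. In case (A) we write \eqref{adj} as $\partial_t\varphi=-\mc A\varphi$, where $\mc A:=D(\sum_j\wn_j^2+V^T)$ has domain $(H^2\cap H_0^1)(\Omega)^n$.

Let $q\neq0$ be a real polynomial in one variable.

\begin{cond}\label{V}
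There is a nonempty open subset $\Gamma$ of $\partial\Omega$ such that, for every $a>0$, the following holds for all small $R>0$, uniformly in $(t_0,x_0)\in[0,T]\times\Gamma$. Let $\varphi$ be a smooth solution of $\mc L^*\varphi=0$ on
\[
\{(t,x)\in I\times\overline\Omega:\ |t-t_0|<R^2,\ |x-x_0|<R\},
\]
vanishing for $x\in\partial\Omega$. If $|\varphi|\leqslant1$, and if $|c_0\varphi|\leqslant e^{-|\log R|^3}$ wherever $\operatorname{dist}(x,\partial\Omega)\geqslant R^{11/10}$, then $|q(\partial_t)\partial_\nu\varphi(t_0,x_0)|\leqslant R^a$.
\end{cond}

\begin{prop}\label{reduc}
Assume Condition \ref{V}. Suppose either that $q=1$, or that {\rm(A)} holds and no root of $q$ is an eigenvalue of $-\mc A$. Then \eqref{obs} holds for every nonempty open set $\omega\subset\Omega$.
\end{prop}

\begin{proof}
\emph{Step 1: a Carleman estimate.} We recall the estimate of Fursikov and Imanuvilov \cite{FI} with boundary observation. Let $[t_1,t_2]\subset I$ and $\theta:=((t-t_1)(t_2-t))^{-1}$. There is a positive $\beta\in\mc C^2(\overline\Omega)$ such that, for large $s$ and smooth $v$ vanishing on $\partial\Omega$,
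\[
\iint e^{-2s\theta\beta}\big(s^3\theta^3|v|^2+s\theta|\nabla v|^2\big)\leqslant C\iint e^{-2s\theta\beta}|\partial_tv+d_i\Delta v|^2+C\int\!\!\int_\Gamma s\theta e^{-2s\theta\beta}|\partial_\nu v|^2 .
\]
We use it on intervals of a fixed small length centred at $t_*\in[0,T]$, for which $\beta$ and the constants are uniform. Sum over the components and absorb the lower order terms. Since $s\theta$ varies by $O(1)$ when $|t-t_*|=O(s^{-1/2})$, we obtain, for $v$ supported in $|t-t_*|\leqslant s^{-1/2}$,
\begin{equation}\label{frozen}
s^3\iint e^{-2s\beta}|v|^2\leqslant C\iint e^{-2s\beta}|\mc L^*v|^2+Cs\int\!\!\int_\Gamma e^{-2s\beta}|\partial_\nu v|^2 .
\end{equation}
For a large constant $\kappa$, set
\[
\mu(t):=\kappa\,(t(T-t))^{-12}\geqslant1,\qquad\alpha(t,x):=\mu(t)\beta(x)+\mu(t)^{4/3}.
\]
Then $|\mu'|\leqslant C\mu^{13/12}$ and $|\partial_t\alpha|\leqslant C\mu^{17/12}$, uniformly in $\kappa$. Write $1=\sum\chi_k^2$ on $(0,T)$, where $\chi_k$ is supported in an interval around $t_k$ of length comparable to $\mu(t_k)^{-17/12}$, the overlap is bounded, and $|\chi_k'|\leqslant C\mu^{17/12}$. Let $\varphi$ solve \eqref{adj} with $\varphi(T)\in\mc C_c^\infty$. Then $\psi:=q(\partial_t)\varphi$ also solves \eqref{adj}. Apply \eqref{frozen} to $\chi_k\psi$ with $s=\mu(t_k)$, and sum. The commutators carry a factor $\mu^{17/6}$, so they are absorbed if $\kappa$ is large. We fix such a $\kappa$ and get
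\[
\|e^{-\alpha}\psi\|_{L^2(Q_T)}\leqslant CS,\qquad S:=\sup_{(0,T)\times\Gamma}\mu^{1/2}e^{-\alpha}|\partial_\nu\psi| .
\]
We claim that also
\begin{equation}\label{carl}
\|e^{-\alpha}\varphi\|_{L^2(Q_T)}\leqslant CS .
\end{equation}
If $q$ is not constant, solve the ODE $q(\partial_t)\varphi=\psi$ starting from $T/2$:
\[
|\varphi(t,x)|\leqslant C\sum_{j<\deg q}|\partial_t^j\varphi(T/2,x)|+C\Big|\int_{T/2}^t|\psi(t',x)|\,dt'\Big| .
\]
In the integral, $\alpha(t',x)\leqslant\alpha(t,x)$. Moreover $\partial_t^j\varphi=(-\mc A)^jq(-\mc A)^{-1}\psi$, where the operator is bounded, and $\|\psi(T/2)\|_{L^2}\leqslant CS$ by the energy estimate. This gives \eqref{carl}, and hence $\|\varphi(0)\|_{L^2}\leqslant CS$. It remains to bound $S$.

\emph{Step 2: bounds near a point of almost maximum.} Assume $S>0$. Choose $(t_0,x_0)\in(0,T)\times\Gamma$ where the function defining $S$ is at least $S/2$, and normalize $\varphi$ so that $S=e^{-\alpha(t_0,x_0)}$. Then
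\begin{equation}\label{low}
|\partial_\nu\psi(t_0,x_0)|\geqslant\tfrac12\mu(t_0)^{-1/2}.
\end{equation}
Let $\ell:=\kappa'\mu(t_0)$, where $\kappa'$ is a large constant, independent of $\varphi$. The constants in Steps 2 to 4 depend neither on $\kappa'$ nor on $\varphi$. We shall prove that
\begin{equation}\label{goal}
\|c_0\varphi\|_{L^2(q_T)}\geqslant e^{-\ell^{5/4}} .
\end{equation}
Since $S\leqslant e^{-\mu(t_0)^{4/3}}\leqslant C(\kappa')e^{-\ell^{5/4}}$, this will imply \eqref{obs}.

The distance from $t_0$ to $\{0,T\}$ is much larger than $1/\ell$. For real $t$ with $|t-t_0|\leqslant7/\ell$,
\[
\alpha(t,x)-\alpha(t_0,x_0)\leqslant C_1\ell|x-x_0|+C_1\ell^2|t-t_0| .
\]
Along the rays $t=t'-se^{i\vartheta}$, $s\geqslant0$, $|\vartheta|\leqslant\pi/4$, near $t_0$, the energy estimate gives
\[
\frac d{ds}\|e^{-C_1\ell|x-x_0|}\varphi\|_{L^2(\Omega)}^2\leqslant C\ell^2\|e^{-C_1\ell|x-x_0|}\varphi\|_{L^2(\Omega)}^2 .
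\]
Any complex $t$ with $|t-t_0|\leqslant2/\ell$ is reached in this way from every $t'\in t_0+3|t-t_0|+[0,\ell^{-2}]$. Average over $t'$ and use \eqref{carl}. Then apply Cauchy's inequalities at scale $\ell^{-2}$ and elliptic estimates at scale $\ell^{-1}$. This yields
\begin{equation}\label{growth}
|\partial_x^\gamma\varphi(t,x)|\leqslant\ell^{C_\gamma}e^{C\ell|x-x_0|+C\ell^2|t-t_0|},\qquad t\in\C,\ |t-t_0|\leqslant1/\ell,\ x\in\overline\Omega .
\end{equation}

\emph{Step 3: holomorphic extension in space.} Fix $b\in(\sin\frac{5\pi}{11},1)$ and a small $r_0>0$. Let $t$ be real with $|t-t_0|\leqslant\ell^{-2}$. Let $B(x_1,r)\subset\Omega$ with $r\leqslant r_0$, and let $e$ be a unit vector. We claim that $z\mapsto\varphi(t,x_1+ze)$ extends holomorphically to $|z|<br$, with
\begin{equation}\label{ext}
|\varphi(t,x_1+ze)|\leqslant(\ell/r)^Ce^{C\ell(|x_1-x_0|+r)} .
\end{equation}
Write $x=x_1+ze+x'$, with $x'\perp e$ and $z=s+i\varsigma$, and replace $\partial_z$ by $-i\partial_\varsigma$ in \eqref{adj}. For each fixed $s$, we get the Cauchy problem
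\[
\mc Wv=\partial_t(D^{-1}v),\qquad v|_{\varsigma=0}=\varphi,\qquad\partial_\varsigma v|_{\varsigma=0}=i\partial_s\varphi .
\]
Here $\mc W$ is the wave operator $\partial_\varsigma^2-\Delta_{x'}$ plus terms of order at most one in $(\varsigma,x')$, with coefficients holomorphic in $(t,z)$. Cut off the data inside $B(x_1,r)$, without changing them on $B(x_1,r')$, $r':=(1+b)r/2$.

We solve by iteration: $v=\sum v_j$, where $\mc Wv_0=0$ with the given data, and $\mc Wv_{j+1}=\partial_t(D^{-1}v_j)$ with zero data. The time variable ranges over the complex disc of radius $r/\ell$ centred at $t$. Fix a large integer $k$. For zero data, the energy estimate gives
\[
\|f(\varsigma)\|_{H^k}\leqslant C\int_0^\varsigma(\varsigma-\varsigma')\|\mc Wf(\varsigma')\|_{H^k}\,d\varsigma' .
\]
To estimate $v_j$, shrink the time disc $j$ times by $r/(2j\ell)$. On the disc of half radius,
\[
\sup\|v_j\|_{H^k}\leqslant\Big(\frac{Cj\ell}r\Big)^j\frac{r^{2j}}{(2j)!}\sup\|v_0\|_{H^k}\leqslant\frac{(C\ell r)^j}{j!}\sup\|v_0\|_{H^k}.
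\]
So the series converges, and by \eqref{growth} its sum satisfies the bound \eqref{ext}. The same iteration gives uniqueness in the region $s^2+(|\varsigma|+|x'|)^2<r'^2$, which is a union of domains of dependence. There $(\partial_s+i\partial_\varsigma)v$ solves the same equation, and it has zero Cauchy data by \eqref{adj}. Hence $v$ is holomorphic in $z$, which proves the claim.

\emph{Step 4: propagation of smallness.} Suppose that \eqref{goal} fails, and let $t$ be as in Step 3. By interpolation with \eqref{growth}, $|c_0\varphi(t,\cdot)|\leqslant e^{-c\ell^{5/4}}$ on a fixed ball of $\omega$. By \eqref{ext} and the two-constants theorem, applied on each line through the centre of a small ball, such a bound passes to the doubled ball, with a smaller $c$. Using chains of balls, we get it on any fixed compact subset of $\Omega$.

Let $x_*\in\partial\Omega$ with $|x_*-x_0|\leqslant2/\ell$. Apply Step 3 to the balls $B(x_*-r\nu(x_*),r)\subset\Omega$, $r\leqslant r_0$. The function $f(z):=(c_0\varphi)(t,x_*-z\nu(x_*))$ is then holomorphic on a fixed sector $|\arg z|<5\pi/11$, $0<|z|<r_1$. For suitable constants, $F(z):=(z/\ell)^{C}e^{-C'\ell z}f(z)$ is bounded by $1$ there. Moreover $|F|\leqslant e^{-c\ell^{5/4}}$ on $[r_1/3,r_1/2]$. The sector has aperture $10\pi/11$, so the harmonic measure of this segment at a small $s>0$ is at least $cs^{11/10}$. Since $\frac54-(\frac{11}{10})^2=\frac1{25}$,
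\[
|f(s)|\leqslant\ell^Ce^{-c\ell^{1/25}}\qquad\mbox{for }\ell^{-11/10}\leqslant s\leqslant\ell^{-1}.
\]
Together with \eqref{growth}, this shows that Condition \ref{V} applies to $\ell^{-C_2}\varphi$ with $R=1/\ell$, for a fixed $C_2$ and large $\kappa'$. Taking $a=C_2+1$ gives $|\partial_\nu\psi(t_0,x_0)|\leqslant1/\ell$, which contradicts \eqref{low}.
\end{proof}

\section{Proof of Theorem \ref{th1}}

\subsection{Strategy: random oscillations of the boundary}

We prove that Condition \ref{V} holds almost surely when a smooth random Fourier series is added to the boundary. There are three steps.
\begin{itemize}
\item[(i)] \textbf{Algebraic step.} Under Condition \ref{K}, all components of $q(\partial_t)\varphi$ are obtained from $c_0\varphi$ by certain formal operations $\delta_0,\dots,\delta_N$ (Section \ref{s:alg}).
\item[(ii)] \textbf{Analytic step.} In the interior, these operations do not preserve the smallness of an observation. They do preserve it for the normal derivative, if the observation stays small under rapidly oscillating variations of the boundary (Section \ref{s:osc}).
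\item[(iii)] \textbf{Probabilistic step.} At each scale, the local solutions are approximated by those generated by a small set of sources (Section \ref{s:loc}). By (ii), each source is very unlikely to violate Condition \ref{V}, and a union bound concludes (Section \ref{s:end}).
\end{itemize}

\subsection{Algebraic consequences of the rank condition}\label{s:alg}

Let $\mc B$ be the set of columns of the matrices \eqref{words}. They are analytic in $(t,x)$ and polynomial in $\lambda$. In case (A) they do not depend on $t$.

\begin{lem}\label{rank}
Under Assumption \ref{ass}, $\dim\mc K_\lambda(t,x)$ does not depend on $(t,x)$. In case {\rm(S)}, $\mc K_\lambda$ does not depend on $\lambda$.
\end{lem}

\begin{proof}
On a segment parallel to the $x_j$-axis, let $v$ solve $\partial_jv=H_j^Tv$. Then $\partial_j^k(v^Tb)=v^T\nabla_j^kb$ for $b\in\mc B$. By analyticity, if $v$ annihilates $\mc K_\lambda$ at one point, it does so on the whole segment. So the dimension is constant in $x$.

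In case (S), $\nabla_i(fb)-f\nabla_ib$ is a scalar multiple of $b$ for all scalar $f$ and $0\leqslant i\leqslant N$. Hence the module generated by $\mc B$ over the analytic functions is the smallest one that contains the columns of $B$ and is stable under all the $\nabla_i$. It does not depend on $\lambda$ and is stable under $\partial_t-dV$, so the first argument also applies in the variable $t$.
\end{proof}

A \emph{row} is an operator $c=\sum_lc^{(l)}(t,x)\partial_t^l$, where the sum is finite and the $c^{(l)}$ are smooth $1\times n$ matrices. We define new rows by
\begin{equation}\label{leib}
(\delta_kc)\varphi:=\partial_k(c\varphi)-c\wn_k\varphi\quad(1\leqslant k\leqslant N),\qquad(\delta_0c)\varphi:=c\wn_0\varphi .
\end{equation}
Let $\mc R$ be the smallest set of rows that contains the rows of $c_0$ and is stable under $\delta_0,\dots,\delta_N$, under sums, and under left composition with $\partial_t$ and with smooth scalar functions.

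\begin{lem}\label{alg}
Under Assumption \ref{ass} and Condition \ref{K}, there is a real polynomial $q\neq0$, with $q=1$ in case {\rm(S)}, such that $\chi\,q(\partial_t)e_i^T\in\mc R$ for all $i\leqslant n$ and $\chi\in\mc C_c^\infty(I\times U)$.
\end{lem}

\begin{proof}
For a column $b(t,x)$ and $k\geqslant1$, we have $\delta_k(b^T)=(\nabla_kb)^T$. In case (S), also $\delta_0(b^T)=(\nabla_0b)^T+\partial_t\circ d^{-1}b^T$. Thus $b^T|_{\lambda=0}\in\mc R$ for all $b\in\mc B$. Lemma \ref{rank} and a partition of unity give the result.

In case (A), the same computation gives $b(x,-\partial_t)^T\in\mc R$ for all $b(x,\lambda)\in\mc B$. Choose $b_1,\dots,b_n\in\mc B$ with $f:=\det(b_1,\dots,b_n)\not\equiv0$. We have
\[
\partial_jf=\sum_i\det(b_1,\dots,\nabla_jb_i,\dots,b_n)-(\operatorname{tr}H_j)f .
\]
So every $\partial_x^\gamma f$ is a combination of such determinants. By Cramer's rule, $(\partial_x^\gamma f)e_i$ is a combination of elements of $\mc B$ whose coefficients are analytic in $x$ and polynomial in $\lambda$. The real span of the polynomials $\partial^\gamma_xf(x,\cdot)$, $\gamma\in\mathbb N^N$, has finite dimension. It does not depend on $x$, because by analyticity a linear form annihilating it at one point does so everywhere. Let $q(-\lambda)$ be a nonzero element of this span. Near any point, finitely many $\partial_x^\gamma f(x,\cdot)$ form a basis of the span, so $q(-\lambda)$ is a combination of them with smooth coefficients. A partition of unity again concludes.
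\end{proof}

We fix this $q$, and $\chi$ equal to $1$ on the compact region considered below. We also fix an integer $J\geqslant2$ which is at least twice the number of operations $\delta_k$ used to produce the $n$ rows of Lemma \ref{alg}.

\subsection{The random boundary and the local problem}\label{s:loc}

Fix $T$, $\Omega_0$ and $\rho_0\in\mc C^\infty(\partial\Omega_0)$. Parametrize a piece of $\partial\Omega_0$ by $\xi\in\R^{N-1}$, $|\xi|<3$. Let $\Psi(\xi,s)$ be the point at signed distance $s$ along the inward normal. Take $\vartheta\in\mc C_c^\infty(\{|\xi|<3\})$ equal to $1$ for $|\xi|\leqslant2$, and set
\begin{equation}\label{random}
\rho:=\rho_0+\vartheta(\xi)\sum_{l=1}^{N-1}\sum_{k\geqslant1}X_{l,k}\,e^{-(\log k)^2}\cos(k\xi_l),
\end{equation}
where the $X_{l,k}$ are independent and uniform in $[-1,1]$. The law of $\rho-\rho_0$ has compact support in $\mc C^\infty(\partial\Omega_0)$ and does not depend on $\rho_0$.

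\begin{prop}\label{as}
Almost surely, if $\rho\in\mc O$, then $\Omega_\rho$ satisfies Condition \ref{V}, with $\Gamma$ the part of $\partial\Omega_\rho$ above $|\xi|<1$.
\end{prop}

The proof is completed in Section \ref{s:end}. For a large integer $M$, set
\[
R:=M^{-30(3J+1)},\qquad\Lambda_j:=M^{3j+1}\quad(0\leqslant j\leqslant J),
\]
so that $\Lambda_J=R^{-1/30}$. For $1\leqslant j\leqslant J$, the $j$-th \emph{block} consists of the variables $X_{l,k}$ with
\[
Rk=pM^{3j-1},\qquad p\in\mathbb N,\quad M^2\leqslant p<2M^2 .
\]
These frequencies $Rk$ lie in $[\Lambda_j,2\Lambda_j)$ and have spacing $M\Lambda_{j-1}$. We divide each block into $M$ \emph{packets}, according to the residue of $p$ modulo $M$.

Let $X$ denote the variables of the $J$ blocks, and freeze all the others. Let $\rho_*$ be the value of $\rho$ for $X=0$. It stays in a bounded subset of $\mc C^\infty$. We may assume that $\|\rho_*\|_\infty<2\varepsilon_0$, since otherwise $\rho\notin\mc O$. Fix a \emph{centre} $(t_*,\xi_*)$, with $t_*\in[0,T]$ and $|\xi_*|\leqslant1$. All constants below are uniform in $M$, the centre and the values of the random variables. We write $O(R^\infty)$ for a quantity which is $O(R^a)$ for every $a$.

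To a smooth \emph{profile} $\sigma(z')$ with $\|\sigma\|_{\mc C^3}\leqslant R$, we associate coordinates $(\tau,z)=(\tau,z',z_N)$ by
\begin{equation}\label{coord}
t=t_*+R^2\tau,\qquad\xi=\xi_*+Rz',\qquad x=\Psi\big(\xi,\rho_*(\xi)+R(\sigma(z')+z_N)\big).
\end{equation}
From now on $\partial_N$ means $\partial_{z_N}$. The domain $\Omega_\rho$ corresponds to $z_N>0$ for the profile $\sigma_X:=(\rho-\rho_*)/R$, which is $O(R^\infty)$ in every $\mc C^k$. Let $W_a:=\{|\tau|<a,\ |z'|<a,\ 0\leqslant z_N<a\}$. On $W_2$,
\[
R^2\mc L^*=L^0+E_\sigma .
\]
Here $L^0$ is a diagonal backward parabolic operator with constant coefficients and no lower order terms, and it does not depend on $\sigma$. The coefficients of $E_\sigma$ are $O(R)$ in $\mc C^1$. Fix a cut-off $\chi_0$ supported in $W_2$ and equal to $1$ on $W_1$, and set $L_\sigma:=L^0+\chi_0E_\sigma$.

We work on $\{|\tau|<3,\ z_N\geqslant0\}$, with functions that vanish for $\tau\geqslant2$. In this section, \emph{solutions are always required to vanish at $z_N=0$}, unless other boundary values are specified. By Schauder theory \cite{LSU}, $L^0$ has a bounded inverse from the parabolic H\"older space of order $1/2$ to that of order $5/2$. By a Neumann series, so does $L_\sigma$, uniformly.

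For $1\leqslant\Lambda\leqslant\Lambda_J$, a function $F$ depending on $M$ is called \emph{$\Lambda$-tame} if $|\partial^\gamma F|\leqslant C_\gamma R^{-C}\Lambda^{|\gamma|}$ for all $\gamma$, with $C$ independent of $\gamma$.

\begin{lem}\label{net}
There is a finite set $\mc G$ of $M$-tame functions, supported in $W_1$ and vanishing on $W_{1/2}$, which does not depend on $\sigma$, satisfies $\log\#\mc G\leqslant|\log R|^C$, and has the following property. For every solution of $L_\sigma v=0$ on $W_1$ with $|v|\leqslant1$, there is $g\in\mc G$ such that
\[
|v-L_\sigma^{-1}g|\leqslant e^{-|\log R|^3}\quad\mbox{on }W_{1/2}.
\]
\end{lem}

\begin{proof}
Let $P:=\lceil|\log R|^3\rceil$, $W^j:=W_{1-j/(2P)}$ and $v_0:=v$. Suppose that $L_\sigma v_j=0$ and $|v_j|\leqslant1$ on $W^j$. Take two cut-offs with derivatives $O(P^{|\gamma|})$. The first, $\chi'_j$, is supported in $W^{j+1/4}$ and equals $1$ on $W^{j+1/2}$. The second, $\chi''_j$, is supported in $W^{j+3/4}$ and equals $1$ on $W^{j+1}$. Set
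\[
\psi_j:=v_j+(L^0)^{-1}(\chi'_jE_\sigma v_j),\qquad g_j:=[L^0,\chi''_j]\psi_j .
\]
The local Schauder estimate gives $\psi_j-v_j=O(RP^C)$. On $W^{j+1/2}$ we have $L^0\psi_j=0$, so $g_j=L^0(\chi''_j\psi_j)$ and
\[
L_\sigma^{-1}g_j-\chi''_j\psi_j=-L_\sigma^{-1}E_\sigma(\chi''_j\psi_j)=O(RP^C).
\]
Therefore $v_{j+1}:=3(v_j-L_\sigma^{-1}g_j)$ is a solution on $W^{j+1}$, bounded by $1$. After $P$ steps,
\[
\Big|v-L_\sigma^{-1}\sum_{j<P}3^{-j}g_j\Big|\leqslant3^{-P}\quad\mbox{on }W_{1/2}.
\]

The function $\psi_j$ belongs to the set $\mc H_j$ of solutions of $L^0\psi=0$ on $W^{j+1/2}$ that are bounded by $2$. This set does not depend on $\sigma$. After a linear change of variables and an odd reflection, each component of $\psi\in\mc H_j$ solves the heat equation. Hence $|\partial^\gamma\psi|\leqslant C(CP^2)^{|\gamma|}(|\gamma|!)^2$ on $W^{j+3/4}$. On cubes of side $P^{-4}$, Taylor polynomials of degree $P$ therefore approximate $\psi$ in $\mc C^2$ within $P^C(C/P)^P$. There are at most $P^C$ coefficients in all, and each is bounded by $e^{P^2}$. Rounding them shows that $\mc H_j$ contains an $e^{-2P}$-net for the norm of $\mc C^2(W^{j+3/4})$, of cardinality at most $e^{P^C}$. We take for $\mc G$ the sums $\sum_{j<P}3^{-j}[L^0,\chi''_j]\psi_j$, with each $\psi_j$ in the corresponding net.
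\end{proof}

We shall also use the following elementary facts. The conclusions hold on any smaller window.

\begin{lem}\label{tame}
Let $F$ and $F_\kappa$ be $\Lambda$-tame, and let $\varepsilon\leqslant1$.
\begin{itemize}
\item[\rm(a)] If $|F|\leqslant\varepsilon$, then $|\partial^\gamma F|\leqslant C_\gamma R^{-C_\gamma}\varepsilon^{1/2}$.
\item[\rm(b)] If $F=O(R^\infty)$ for $z_N\geqslant R^{1/20}$, then $F=O(R^\infty)$ for $z_N\geqslant0$.
\item[\rm(c)] Let $\kappa$ range over at most $R^{-1}$ points of $\R^{N-1}$ with mutual distances at least $M\Lambda$. If $|\sum_\kappa e^{i\kappa\cdot z'}F_\kappa|\leqslant\varepsilon$, then each $F_\kappa$ is $O(\varepsilon+R^a)$ for every $a$.
\end{itemize}
\end{lem}

\begin{proof}
Item (a) is the usual interpolation inequality. For (b), use Lagrange interpolation in $z_N$ at the nodes $R^{1/20},\dots,LR^{1/20}$. The error is $O(R^{-C}(\Lambda R^{1/20})^L)=O(R^{L/60-C})$, and $L$ is arbitrary. For (c), multiply the sum by $e^{-i\kappa\cdot z'}$. Convolve it in $z'$, at scale $(M^{1/2}\Lambda)^{-1}$, with a test function of integral $1$ whose moments of orders $1$ to $L$ vanish. The result is $O(\varepsilon)$, and it equals $F_\kappa+O(R^{-C}M^{-L/2})$.
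\end{proof}

\subsection{Oscillating variations of the boundary}\label{s:osc}

For a function $v$ of $(\tau,z)$, let $\mc N(v)$ be the maximum of $|q(\partial_t)\partial_Nv|$ on $\overline{W_{1/4}}\cap\{z_N=0\}$. Given two values $X^0$ and $X^1$ of $X$, a \emph{mixture} is a value that agrees on each block with $X^0$ or with $X^1$.

\begin{prop}\label{key}
Let $g\in\mc G$. Suppose that each block contains a packet on all of whose variables $|X^1_{l,k}-X^0_{l,k}|\geqslant R$. Suppose also that all $2^J$ mixtures $X$ satisfy
\begin{equation}\label{small}
|c_0L_{\sigma_X}^{-1}g|\leqslant e^{-|\log R|^3/3}\quad\mbox{on }W_{1/2}\cap\{z_N\geqslant R^{1/20}\}.
\end{equation}
Then $\mc N(L_{\sigma_{X^0}}^{-1}g)=O(R^\infty)$, uniformly in $g$, $X^0$ and $X^1$.
\end{prop}

\begin{proof}
Set $\alpha_j:=R^{-3}\exp(-\log^2(\Lambda_j/R))$. Then $\alpha_j=O(R^\infty)$ and $\alpha_j\geqslant e^{-2|\log R|^2}$. Changing the $j$-th block from $X^0$ to $X^1$ adds $\alpha_jr_j$ to the profile, where
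\[
r_j=\sum_\kappa\beta_\kappa e^{i\kappa\cdot z'},\qquad\kappa=\pm Rk\,e_l,\qquad|\beta_\kappa|\leqslant R^2 .
\]
Within a block, $e^{-(\log k)^2}$ varies by a factor at most $R^{-2}$. Hence $|\beta_\kappa|\geqslant R^6$ on the distinguished packet. For $s\in[-1,1]^J$, set
\[
\sigma:=\sigma_{X^0}+\sum_js_jr_j,\qquad v:=L_\sigma^{-1}g,\qquad h:=\partial_Nv|_{z_N=0}.
\]
We have $\|r_j\|_{\mc C^{3+k}}\leqslant C_kR^{3/2}\Lambda_j^k$, so $\sigma$ is a profile. Differentiate $L_\sigma v=g$ in $(\tau,z',s)$, and then use the equation to recover the normal derivatives. This shows that the restriction of $v$ to $s_{j+1}=\dots=s_J=0$ is $\Lambda_j$-tame in $(\tau,z,s_1,\dots,s_j)$.

For $S\subset\{1,\dots,J\}$, write $\partial^S:=\prod_{i\in S}\partial_{s_i}$. We call a $\Lambda_J$-tame function $F(\tau,z',s)$ \emph{$j$-negligible} if
\[
\partial^SF|_{s=0}=O(R^\infty)\quad\mbox{on }W_a\cap\{z_N=0\},\qquad\mbox{for all }S\subset\{1,\dots,j\}\mbox{ and }a<1/2 .
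\]
This property is preserved by multiplication by tame functions. By Lemma \ref{tame}(a), it is also preserved by differentiation in $\tau$ and $z'$.

\emph{Step 1: $c_0h$ is $J$-negligible.} Take the mixed difference of $c_0v$ at $s=0$, with increments $\alpha_i$ in the variables $s_i$, $i\in S$. It equals
\[
\Big(\prod_{i\in S}\alpha_i\Big)\big(\partial^S(c_0v)|_{s=0}+O(R^\infty)\big),
\]
and it involves only mixtures. By \eqref{small} and the lower bound on $\alpha_i$, we get $\partial^S(c_0v)|_{s=0}=O(R^\infty)$ for $z_N\geqslant R^{1/20}$. Since $c_0h=\partial_N(c_0v)|_{z_N=0}$, items (b) and (a) of Lemma \ref{tame} give the result.

The remaining steps prove the following implication for every row $c$:
\begin{equation}\label{impl}
ch\mbox{ is $j$-negligible}\ \Longrightarrow\
\left\{\begin{array}{ll}
(\delta_kc)h\mbox{ is $(j-1)$-negligible for }1\leqslant k\leqslant N,&\mbox{if }j\geqslant1,\\[2pt]
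(\delta_0c)h\mbox{ is $(j-2)$-negligible},&\mbox{if }j\geqslant2.
\end{array}\right.
\end{equation}
By Step 1, Lemma \ref{alg} and the choice of $J$, it follows that $q(\partial_t)h$ is $0$-negligible, which is the proposition.

\emph{Step 2: expansion of the first variation.} Fix $j\geqslant1$, set $s_j=\dots=s_J=0$, and let $\Lambda:=\Lambda_{j-1}$. Let $r:=e^{\pm iKz_l}$, where $l<N$ and $K\in[\Lambda_j,2\Lambda_j]$, so that $K\geqslant M^3\Lambda$. A dot denotes the derivative with respect to $\sigma$ in the direction $r$, defined by complex linearity. On $W_1$, the operator $L_\sigma$ is the fixed operator $R^2\mc L^*$ written in the coordinates \eqref{coord}. So, by the chain rule, $w:=\dot v-r\partial_Nv$ satisfies $L_\sigma w=0$ on $W_{1/2}$, and at $z_N=0$ we have
\begin{equation}\label{had}
w=-rh,\qquad (ch)^{\displaystyle\cdot}=r\,\partial_N^2(cv)+\partial_N(cw).
\end{equation}
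For a derivative $\partial$ in $(\tau,z',s)$, the operator $r\circ\partial\circ r^{-1}$ differs from $\partial$ by a constant, so it has the same commutator with $L_\sigma$. Apply these operators repeatedly to $L_\sigma\dot v=-\chi_0\dot E_\sigma v$. We find that $r^{-1}\partial_Nw|_{z_N=0}$ and $F_K:=r^{-1}(ch)^{\displaystyle\cdot}$ are $\Lambda$-tame.

We now construct a WKB expansion of $w$. Let $Z_k$ be the vector field $R\partial_{x_k}$ in the coordinates $z$, and set $Y_k:=R\wn_k$. Then
\begin{equation}\label{leib2}
L_\sigma=\sum_kY_k^2+R^2\wn_0,\qquad Z_k(cf)=R(\delta_kc)f+cY_kf .
\end{equation}
Let $\eta:=(Z_kz_N)_k\in\R^N$, and let $\theta$ be the orthogonal projection of $\pm(Z_kz_l)_k$ on $\eta^\perp$. There is a formal series $\phi=\pm iz_l+O(z_N)$ in powers of $z_N$, independent of $\tau$, such that $\zeta:=(Z_k\phi)_k$ satisfies $\sum\zeta_k^2=0$ and, at $z_N=0$,
\[
\zeta=i\theta-|\theta|\frac\eta{|\eta|},\qquad\zeta\cdot\eta=-|\theta||\eta|,\qquad\operatorname{Re}\partial_N\phi=-\frac{|\theta|}{|\eta|}.
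\]
Indeed $|\zeta\cdot\eta|$ is bounded from below, so the coefficients are determined recursively. For the same reason, there are formal series $a_p$ such that, with $a_{-1}:=0$,
\begin{equation}\label{transp}
\sum_k\big(2\zeta_kY_k+(Z_k\zeta_k)\big)a_p=-L_\sigma a_{p-1},\qquad a_0|_{z_N=0}=-h,\qquad a_p|_{z_N=0}=0\quad(p\geqslant1).
\end{equation}
These series do not depend on $K$. By induction, the $\gamma$-th derivative of the coefficient of $z_N^k$ is $O(\Lambda^{k-1+|\gamma|})$ for $\phi$ (when $k\geqslant1$), and $O(R^{-C}\Lambda^{p+k+|\gamma|})$ for $a_p$.

Truncate all the series in $e^{K\phi}\sum_pK^{-p}a_p$ at a large order $L$, and cut off at $z_N\approx c_L/\Lambda$ with $c_L$ small. Since $z_N^ke^{-cKz_N}=O(K^{-k})$, the resulting function $w_L$ satisfies $L_\sigma w_L=O(R^{-C}M^{-3L})$ in $\mc C^1(W_1)$, with $C$ independent of $L$. It has the same boundary value as $w$. Using $L_\sigma^{-1}$, we can modify $w-w_L$ by $O(R^{-C}M^{-3L})$ in $\mc C^1$ so as to get an exact solution on $W_{1/2}$. This solution is $O(R^{-C})$, so it is $\Lambda$-tame on smaller windows by local regularity. Thus $\partial_N(w-w_L)|_{z_N=0}$ is a $\Lambda$-tame function up to $O(R^{-C}M^{-3L})$. It is also $r$ times a $\Lambda$-tame function. By Lemma \ref{tame}(c), it is $O(R^{-C}M^{-3L})$.

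Together with \eqref{had} and Lemma \ref{tame}(a), this gives
\begin{equation}\label{expan}
F_K=\sum_{p<L}K^{1-p}f_p+O(R^{-C}M^{-L}).
\end{equation}
The expansion may be differentiated any fixed number of times, with $C$ still independent of $L$. The $f_p$ are $\Lambda$-tame and do not depend on $K$. At $z_N=0$,
\[
f_1=\partial_N^2(cv)+\partial_N(ca_0),\qquad f_2=c\,\partial_Na_1 .
\]

\emph{Step 3: $f_1$ and $f_2$ are $(j-1)$-negligible.} Assume that $ch$ is $j$-negligible. Then
\[
\partial_{s_j}(ch)|_{s_j=0}=\sum_\kappa\beta_\kappa e^{i\kappa\cdot z'}F_\kappa
\]
is $(j-1)$-negligible, where $F_\kappa$ is the function $F_K$ of Step 2 for $\kappa=\pm Ke_l$. By Lemma \ref{tame}(c), $F_\kappa$ is $(j-1)$-negligible for every $\kappa$ in the distinguished packet. Fix $l$, the sign and $L$. For large $M$, the packet contains $L$ values of $K/\Lambda_j\in[1,2]$ with mutual distances at least $1/(2L)$. Inverting the Vandermonde system \eqref{expan}, we get $\partial^Sf_p|_{s=0}=O(R^{-C}M^{-L})$ for $p=1,2$ and $S\subset\{1,\dots,j-1\}$. Since $L$ is arbitrary, the claim follows.

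\emph{Step 4: the rows $\delta_kc$, $k\geqslant1$.} Write $\equiv$ for equality at $z_N=0$ modulo $(j-1)$-negligible functions. At $z_N=0$ we have $v=0$, hence $\sum Y_k^2v=0$. So \eqref{leib2} and $ch\equiv0$ give
\[
|\eta|^2\partial_N^2(cv)\equiv\sum_kZ_k^2(cv)=2R\sum_k\eta_k(\delta_kc)h .
\]
Next, \eqref{leib2} and \eqref{transp} give, for every row $c'$, the identity of formal series
\begin{equation}\label{tr2}
\sum_k\zeta_kZ_k(c'a_0)+\frac12\sum_k(Z_k\zeta_k)\,c'a_0=R\sum_k\zeta_k(\delta_kc')a_0 .
\end{equation}
For $c'=c$, it yields $(\zeta\cdot\eta)\partial_N(ca_0)\equiv-R\sum_k\zeta_k(\delta_kc)h$. Therefore
\[
0\equiv f_1\equiv\frac R{|\eta|}\sum_k\Big(\frac{\eta_k}{|\eta|}+i\frac{\theta_k}{|\theta|}\Big)(\delta_kc)h .
\]
This holds for both signs of $\theta$ and all $l=1,\dots,N-1$; here we use $N\geqslant2$. The vector $\eta$ and the $N-1$ vectors $\theta$ form a basis of $\R^N$ whose matrix has a tame inverse. Hence $(\delta_kc)h\equiv0$ for every $k\geqslant1$.

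\emph{Step 5: the row $\delta_0c$.} Let $j\geqslant2$. Applying the first part of \eqref{impl} twice, we see that $ch$, $(\delta_kc)h$ and $(\delta_{k'}\delta_kc)h$ are $(j-2)$-negligible for $k,k'\geqslant1$. Identity \eqref{tr2} expresses $\partial_N(c'a_0)$ through $c'a_0$, its tangential derivatives and the $(\delta_kc')a_0$. Hence the derivatives of $ca_0$ of order at most two, and those of $(\delta_kc)a_0$ of order at most one, are $(j-2)$-negligible at $z_N=0$. By \eqref{leib2}, so is
\[
cY_k^2a_0=Z_k^2(ca_0)-2RZ_k\big((\delta_kc)a_0\big)+R^2(\delta_k\delta_kc)a_0 .
\]
Finally, \eqref{transp} with $p=1$ gives, at $z_N=0$,
\[
2(\zeta\cdot\eta)f_2=-cL_\sigma a_0=R^2(\delta_0c)h-\sum_kcY_k^2a_0 .
\]
By Step 3, $(\delta_0c)h$ is $(j-2)$-negligible. This proves \eqref{impl}.
\end{proof}

\subsection{Conclusion}\label{s:end}

\begin{proof}[Proof of Proposition \ref{as}]
Fix $a\in\mathbb N$. Call a pair formed by $M$ and a centre \emph{bad} if $\rho\in\mc O$ and there is a solution of $L_{\sigma_X}v=0$ on $W_1$ such that
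\[
|v|\leqslant1,\qquad|c_0v|\leqslant e^{-|\log R|^3/2}\ \mbox{ for }z_N\geqslant R^{1/20},\qquad\mc N(v)\geqslant R^a .
\]
This event is measurable, since by Ascoli's theorem the existence of $v$ is a closed condition on the random variables. We condition on the frozen variables. For $g\in\mc G$, let $\mc E_g$ be the set of $X$ that satisfy \eqref{small} and $\mc N(L_{\sigma_X}^{-1}g)\geqslant R^a/2$. Let $M$ be large. By Lemma \ref{net} and local regularity for the solution $v-L^{-1}_{\sigma_X}g$, the pair can be bad only if $X\in\bigcup_g\mc E_g$.

Let $X^0$ and $X^1$ be independent copies of $X$. Applying the Cauchy--Schwarz inequality once for each block gives
\[
\mathbb P(\mc E_g)^{2^J}\leqslant\mathbb P(\mbox{all mixtures of $X^0$ and $X^1$ belong to }\mc E_g).
\]
By Proposition \ref{key}, for large $M$ the event on the right forces some block to have, in each of its $M$ packets, a variable with $|X^1_{l,k}-X^0_{l,k}|<R$. For one packet, this has probability at most $NMR\leqslant1/2$, and the packets are independent. Hence $\mathbb P(\mc E_g)\leqslant(J2^{-M})^{2^{-J}}$.

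Restrict the centres to a grid of mesh $R^3$. For a given $M$, the probability that some pair is bad is at most
\[
CR^{-3N}e^{|\log R|^C}(J2^{-M})^{2^{-J}} .
\]
This is summable in $M$, because $|\log R|=30(3J+1)\log M$. By the Borel--Cantelli lemma, almost surely, for every $a$ there are only finitely many bad pairs.

Now let $\varphi$ be as in Condition \ref{V}, with a small radius $R'$. Choose $M$ with $R'/(2C_1)\leqslant R\leqslant R'/C_1$, where $C_1$ is a large constant, and take the nearest centre of the grid. Then $W_1$ lies in the set where $\varphi$ is defined, and $(t_0,x_0)$ lies in $W_{1/4}$. Points with $z_N\geqslant R^{1/20}$ are at distance at least $cR^{21/20}\geqslant R'^{11/10}$ from the boundary. Since the pair is not bad, $\mc N(\varphi)<R^a$. On the boundary, $\partial_\nu\varphi$ equals $\partial_N\varphi$ times a factor $O(1/R)$ which does not depend on $t$. As $a$ is arbitrary, Condition \ref{V} follows.
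\end{proof}

In case (A), it remains to avoid the roots of $q$.

\begin{lem}\label{spec}
Assume {\rm(A)} and let $\lambda\in\C$. The set $\mc Z$ of $\rho\in\mc O$ such that $\lambda$ is an eigenvalue of $\mc A$ on $\Omega_\rho$ is shy.
\end{lem}

\begin{proof}
Call a smooth embedding $\Phi:\overline{\Omega_0}\to U$ \emph{singular} if $\lambda$ is an eigenvalue on $\Phi(\Omega_0)$. After pulling back to $\Omega_0$, the operator $\mc A-\lambda$ is Fredholm of index $0$. It depends continuously on $\Phi$, and analytically along segments. So singular embeddings form a closed set. By the analytic Fredholm theorem, a segment of embeddings is either entirely singular or contains finitely many singular points. Since the set of embeddings is locally convex, the interior of the singular set is therefore both open and closed.

Let $\Delta f=1$ in $\Omega_0$, with $f=0$ on $\partial\Omega_0$. The field $-\nabla f$ points inwards. Its flow is a path of embeddings, starting from the identity, whose images have volume $e^{-s}|\Omega_0|$. By the Faber--Krahn inequality, $D^{-1}(\lambda-\mc A)$ is coercive on these images for large $s$. Hence the identity is not interior to the singular set, and there exists $\rho_1\in\mc O\setminus\mc Z$.

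Stretching the normal coordinate, we can write $\Omega_\rho=\Phi_\rho(\Omega_0)$ with $\Phi_\rho$ affine in $\rho\in\mc O$. Any $\rho_2\in\mc O$ has a neighbourhood $\mc U\subset\mc O$ such that $\mc U+\rho_1-\rho_2\subset\mc O\setminus\mc Z$. Since $\mc O$ is convex, every line of direction $\rho_1-\rho_2$ meets $\mc Z\cap\mc U$ in a countable set. Thus $\mc Z\cap\mc U$ is shy, and countably many such $\mc U$ cover $\mc O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
It is enough to consider rational $T$ and balls $\omega$ with rational centre and radius. Fix them. Let $\mc Z'$ be empty in case (S). Otherwise, let it be the set of $\rho\in\mc O$ such that a root of $q$ is an eigenvalue of $-\mc A$ on $\Omega_\rho$. It is relatively closed, and shy by Lemma \ref{spec}.

Let $\mc F$ be the set of $\rho\in\mc O\setminus\mc Z'$ such that $\overline\omega\subset\Omega_\rho$ and \eqref{obs} fails. It is a Borel set, because \eqref{obs} with a given constant is a closed condition on $\rho$. By Propositions \ref{as} and \ref{reduc}, for every $\rho_0$ the random function \eqref{random} belongs to $\mc F$ with probability zero. So $\mc F$ is shy. A countable union over $T$ and $\omega$ ends the proof.
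\end{proof}

\section{Proof of Theorem \ref{th2}}

It suffices to find a nonzero solution of \eqref{adj} with $c_0\varphi=0$ in $Q_T$. Indeed $\varphi(T)$ and $\varphi(0)$ are then nonzero, and $\int_\Omega D^{-1}y\cdot\varphi$ is constant in time for every control.

Let $E_\lambda(t,x):=\{v\in\C^n:b^Tv=0\mbox{ for all }b\in\mc K_\lambda(t,x)\}\subset\ker c_0(t,x)$. By Lemma \ref{rank}, $E_\lambda$ is a smooth vector bundle, and it has positive rank since Condition \ref{K} fails. Its sections are stable under $\wn_1,\dots,\wn_N$, because $b^T\wn_jv=\partial_j(b^Tv)-(\nabla_jb)^Tv$.

\emph{Case} (S). The sections of $E_0$ are also stable under $\wn_0$, since $b^T\wn_0v=(\nabla_0b)^Tv+\partial_t(d^{-1}b^Tv)$. Let $\Pi$ be the orthogonal projection on $E_0^\perp$. Then $\Pi\mc L^*(\mathrm{Id}-\Pi)=0$. Let $\varphi$ solve \eqref{adj}, with $\varphi(T)$ a nonzero real smooth compactly supported section of $E_0(T,\cdot)$. The function $w:=\Pi\varphi$ satisfies $\Pi\mc L^*w=0$, hence $w\cdot\mc L^*w=0$. It vanishes on $\Sigma_T$ and at $t=T$. The energy estimate gives $w=0$, so $c_0\varphi=0$.

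\emph{Case} (A). The operator $D^{-1}(\lambda-\mc A)=-\sum\wn_j^2-(V-\lambda D^{-1})^T$ preserves the sections of $E_\lambda$, and it is coercive for large real $\lambda$. For such $\lambda$, the Lax--Milgram theorem in the space of $H^1_0$ sections of $E_\lambda$ shows that $(\lambda-\mc A)^{-1}D$ preserves the $L^2$ sections.

Let $r<n$ be the maximal value of $\dim\mc K_\lambda$. Choose $r$ elements of $\mc B$ with a minor of order $r$ that is not identically zero. Cramer's rule gives a vector $e(x,\lambda)\not\equiv0$, analytic in $x$ and polynomial in $\lambda$, such that each $b^Te$, $b\in\mc B$, is a minor of order $r+1$. Thus $e(x,\lambda)\in E_\lambda(x)$. Write $De=\sum_{l\leqslant p}\lambda^le^{(l)}(x)$, with $e^{(p)}\not\equiv0$. For a scalar $f\in\mc C_c^\infty(\Omega)$, set
\[
\phi:=\sum_{l\leqslant p}\mc A^l(fe^{(l)}).
\]
As a differential operator in $f$, this has principal part $D^pe^{(p)}\Delta^pf$. By analyticity $e^{(p)}\not\equiv0$ in $\Omega$, so we can choose $f$ such that $\phi\neq0$.

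The difference between $(\lambda-\mc A)^{-1}\phi$ and $(\lambda-\mc A)^{-1}D(fe(\cdot,\lambda))$ is a polynomial in $\lambda$, and the second function is annihilated by $c_0$. So, for large real $\lambda$, $c_0(\lambda-\mc A)^{-1}\phi$ is a polynomial in $\lambda$. It tends to $0$ at infinity, hence it vanishes. By injectivity of the Laplace transform, $c_0e^{t\mc A}\phi=0$ for all $t\geqslant0$. We take $\varphi(t):=e^{(T-t)\mc A}\phi$. \qed

\section{Proof of Theorem \ref{th3}}

There are an open set $\Gamma\subset\partial\Omega$ and a time interval on which $|g_{ni}\cdot\nu|$ is bounded from below. Null controllability on a subinterval implies it on $(0,T)$, so we may assume that this interval is $[0,T]$. By Proposition \ref{reduc}, it suffices to check Condition \ref{V} with $q=1$.

Let $\varphi$ be as in that condition. Here $c_0\varphi=(\varphi_k/d_k)_{k<n}$. Use boundary normal coordinates, rescaled by $R$ in space and by $R^2$ in time. By local regularity, $\varphi$ is $1$-tame on a fixed window. Items (a) and (b) of Lemma \ref{tame} hold for all small $R$. They show that, for $k<n$, all derivatives of $\varphi_k$ are $O(R^\infty)$ at $(t_0,x_0)$. On the boundary, the $i$-th equation of \eqref{adj} reads
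\[
\frac{g_{ni}\cdot\nu}{d_n}\,\partial_\nu\varphi_n=\Delta\varphi_i-\sum_{k<n}\frac{g_{ki}}{d_k}\cdot\nabla\varphi_k .
\]
Hence $\partial_\nu\varphi(t_0,x_0)=O(R^\infty)$, which is Condition \ref{V}. \qed

\begin{thebibliography}{99}\small
\bibitem{ALL} K. Agbo Bidi, T. Liard, P. Lissy, A Silverman--Meadows-type criterion for the null controllability of time-dependent coupled heat equations with non-diagonalizable diffusion matrices, arXiv:2611.12336.
\bibitem{AK1} F. Ammar Khodja, A. Benabdallah, C. Dupaix, M. Gonz\'alez-Burgos, A Kalman rank condition for the localized distributed controllability of a class of linear parabolic systems, \emph{J. Evol. Equ.} 9 (2009).
\bibitem{AK2} F. Ammar Khodja, A. Benabdallah, C. Dupaix, M. Gonz\'alez-Burgos, A generalization of the Kalman rank condition for time-dependent coupled linear parabolic systems, \emph{Differ. Equ. Appl.} 1 (2009).
\bibitem{survey} F. Ammar Khodja, A. Benabdallah, M. Gonz\'alez-Burgos, L. de Teresa, Recent results on the controllability of linear coupled parabolic problems: a survey, \emph{Math. Control Relat. Fields} 1 (2011).
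\bibitem{BCGT} A. Benabdallah, M. Cristofol, P. Gaitan, L. de Teresa, Controllability to trajectories for some parabolic systems of three and two equations by one control force, \emph{Math. Control Relat. Fields} 4 (2014).
\bibitem{CTV} K. Costello, T. Tao, V. Vu, Random symmetric matrices are almost surely nonsingular, \emph{Duke Math. J.} 135 (2006).
\bibitem{Dup} A. Dupouy, Approximate and null controllability of a parabolic system with coupling terms of order one, arXiv:2410.10307.
\bibitem{Du} M. Duprez, Controllability of a $2\times2$ parabolic system by one force with a space-dependent coupling term of order one, arXiv:1701.05315.
\bibitem{DL16} M. Duprez, P. Lissy, Indirect controllability of some linear parabolic systems of $m$ equations with $m-1$ controls involving coupling terms of zero or first order, \emph{J. Math. Pures Appl.} 106 (2016).
\bibitem{DL18} M. Duprez, P. Lissy, Positive and negative results on the internal controllability of parabolic equations coupled by zero and first order terms, \emph{J. Evol. Equ.} 18 (2018); arXiv:1701.05318.
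\bibitem{EMZ} L. Escauriaza, S. Montaner, C. Zhang, Analyticity of solutions to parabolic evolutions and applications, \emph{SIAM J. Math. Anal.} 49 (2017).
\bibitem{FI} A. V. Fursikov, O. Yu. Imanuvilov, \emph{Controllability of Evolution Equations}, Seoul National University, 1996.
\bibitem{Ga} P. R. Garabedian, \emph{Partial Differential Equations}, Wiley, 1964.
\bibitem{GT} M. Gonz\'alez-Burgos, L. de Teresa, Controllability results for cascade systems of $m$ coupled parabolic PDEs by one control force, \emph{Port. Math.} 67 (2010).
\bibitem{He} D. Henry, \emph{Perturbation of the Boundary in Boundary-Value Problems of Partial Differential Equations}, Cambridge University Press, 2005.
\bibitem{HSY} B. Hunt, T. Sauer, J. Yorke, Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces, \emph{Bull. Amer. Math. Soc.} 27 (1992).
\bibitem{KT} T. Kato, H. Tanabe, On the analyticity of solution of evolution equations, \emph{Osaka J. Math.} 4 (1967).
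\bibitem{KN} D. Kinderlehrer, L. Nirenberg, Regularity in free boundary problems, \emph{Ann. Scuola Norm. Sup. Pisa} 4 (1977).
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, AMS, 1968.
\bibitem{LZ96} J.-L. Lions, E. Zuazua, A generic uniqueness result for the Stokes system and its control theoretical consequences, in \emph{Partial Differential Equations and Applications}, Dekker, 1996.
\bibitem{LZ19} P. Lissy, E. Zuazua, Internal observability for coupled systems of linear partial differential equations, \emph{SIAM J. Control Optim.} 57 (2019).
\bibitem{SGM} D. Steeves, B. Gharesifard, A.-R. Mansouri, Controllability of coupled parabolic systems with multiple underactuations, parts I and II, arXiv:1710.01397.
\end{thebibliography}

\end{document}
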